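\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{example}[subsection]{Example}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\free}{\mathsf{T}}
\newcommand{\Mat}{\mathrm{Mat}_2}
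\newcommand{\algebras}[1]{#1\text{-}\mathrm{alg}}
\newcommand{\und}[1]{\lvert #1\rvert}
\newcommand{\cp}{\mathbin{\triangleleft}}

\title{The Eilenberg--Watts theorem in operad theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every adjunction between categories of modules comes from a bimodule.
We prove the corresponding statement for categories of operadic algebras.
It holds over any ground ring for algebras over a nonsymmetric operad, and for the categories of operads and cyclic operads in positive arity.
In characteristic zero we give a necessary and sufficient condition, valid for all operads, and show that it is automatic in the presence of units.
It follows that, for the nonsymmetric and the unital operads in question, any additional structure on algebras whose forgetful functor has a right adjoint is itself governed by an operad.
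We also obtain a converse to the Morita theorem of Kapranov and Manin.
\end{abstract}
\maketitle

\section{Introduction}
Drummond-Cole and Hackney~\cite{DCH} determined when restriction along a map of operads $\cP\to\cQ$ has a right adjoint.
This happens exactly when the map is a \emph{categorical extension}, meaning that $\cQ$ is the composition product of $\cP$ with the unary part of $\cQ$, taken over the unary part of $\cP$.
Their theorem starts from an operad map.
For rings, nothing is lost by starting from linear data of this kind, since by the theorem of Eilenberg and Watts every adjunction between module categories comes from a bimodule.
For operads, something can be lost.
The forgetful functor from $\lambda$-rings to commutative rings has a right adjoint, given by Witt vectors, and no operad map accounts for it.

Here we prove the Eilenberg--Watts theorem for a large class of operads over arbitrary rings, and we determine exactly which adjunctions satisfy it in characteristic zero.
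In this introduction all operads are monochrome, and the ground category is abelian groups.

\begin{definition}
\label{def: operadic, monochrome}
A functor $G:\algebras{\cP}\to\algebras{\cQ}$ is \emph{operadic} if it is isomorphic to $\Hom_{\cP(1)}(M,-)$ for a $\cP(1)$-module $M$, with $\cQ$ acting through a map of operads
\[
\cQ(n)\to \Hom_{\cP(1)}\bigl(M,\ \cP(n)\otimes_{\cP(1)^{\otimes n}}M^{\otimes n}\bigr).
\]
\end{definition}

\begin{theorem}
\label{thm: intro adjunctions}
Let $G:\algebras{\cP}\to\algebras{\cQ}$ be a functor which has a left adjoint.
\begin{enumerate}
\item If $\cP$ is nonsymmetric, then $G$ is operadic.
\item Suppose that $\cP$ is defined over $\QQ$ and that $G$ preserves filtered colimits.
Then $G$ is operadic if and only if, for every algebra $R$, it takes the map $R[t]\to R\times R$ of evaluation at $0$ and $1$ to a surjection.
\item Suppose that $\cP$ is defined over a field of characteristic zero, with $\cP(0)$ finite-dimensional.
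If $\cQ$ is defined over $\QQ$ and contains a binary operation with a left unit, then $G$ is operadic.
\end{enumerate}
\end{theorem}

In particular, in characteristic zero every functor with adjoints on both sides is operadic.
The next result removes the assumption that the second category consists of algebras over an operad.

\begin{theorem}
\label{thm: intro coextensions}
Let $\cP$ be either a nonsymmetric operad, or an operad over a field of characteristic zero which has finite-dimensional $\cP(0)$ and a binary operation with a left unit.
A monadic functor $\cC\to\algebras{\cP}$ has a right adjoint if and only if it is equivalent to restriction along a categorical extension $\cP\to\cQ$.
\end{theorem}

When $\cP$ and $\cQ$ are rings, the data in Definition~\ref{def: operadic, monochrome} is a bimodule, and Theorem~\ref{thm: intro adjunctions}(1) is the classical theorem~\cite{Eilenberg,Watts}.
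In that case it is formal that $G$ respects addition of morphisms.
Morphisms of algebras cannot be added, and the main task in general is to relate the addition in $G(R)$ to the addition in $R$.

The plan is as follows.
Section~\ref{sec: modules} sets up operadic functors and attaches a linear functor to any left exact functor on algebras.
Section~\ref{sec: main} states the results for colored operads.
In Section~\ref{sec: examples} we verify their hypotheses for nonsymmetric operads and for the operads governing operads, cyclic operads, pre-Lie algebras, and Lie algebras, and we give counterexamples when hypotheses are dropped.
The proofs occupy Sections~\ref{sec: rigidity}--\ref{sec: coextensions}.

Monads with right adjoints on categories of algebras were studied by Freyd~\cite{Freyd}, Tall and Wraith~\cite{TallWraith}, and Wraith~\cite{Wraith}.
For commutative rings they are the plethories of Borger and Wieland~\cite{BorgerWieland}.
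The introduction of~\cite{DCH} suggests comparing categorical extensions with Wraith's results on Lawvere theories, for operads in sets.
Theorem~\ref{thm: intro coextensions} makes such a comparison for linear operads: under its hypotheses, Lawvere theories supply no further examples.

The closest earlier results concern individual operads.
Bergman and Hausknecht~\cite{BergmanHausknecht} determined the representable functors from associative algebras to abelian groups by analyzing coproducts of rings.
Theorem~\ref{thm: intro adjunctions}(1) extends their result to all nonsymmetric operads, by an argument which needs no description of coproducts.
Carlson~\cite{Carlson} showed that plethories over a field of characteristic zero come from bialgebras, which is the commutative case of Theorem~\ref{thm: intro coextensions}.
Our treatment of units follows him in using the unipotence of ring schemes.
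For general operads, Lazard~\cite{Lazard} and Fresse~\cite{Fresse} studied formal groups and cogroups in complete or connected graded algebras.
Lemma~\ref{lemma: graded cogroups} is a version of their results, and our work in characteristic zero consists of producing a grading where none is given.
Kapranov and Manin~\cite{KapranovManin} constructed Morita equivalences of operads; Corollary~\ref{cor: morita} is a converse.

\subsection*{Conventions}
Operads are symmetric, colored, and enriched in abelian groups.
They may have operations of arity zero.
An operad in modules over a commutative ring $k$ is said to be \emph{defined over $k$}.
Regarding it as an operad in abelian groups does not change its category of algebras.
An operad is \emph{nonsymmetric} if it is obtained from a planar operad by freely adding symmetric group actions.
A functor is \emph{left exact} if it preserves finite limits.

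\section{Modules and derivations}
\label{sec: modules}
Throughout this section $\cP$ is a fixed operad.

\subsection{Free algebras}
As in~\cite{DCH}, we write $\cp$ for the composition product and $\und{\cP}$ for the category of unary operations.
A \emph{module} is an additive functor $\und{\cP}\to\Ab$, and an unadorned $\Hom$ refers to maps of modules.
We write $U$ for the forgetful functor from $\cP$-algebras to modules, and usually omit it.

For modules $N_1,\dots,N_n$, define a module by
\[
\cP[N_1,\dots,N_n]_b=\int^{a_1,\dots,a_n\in\und{\cP}}\cP(a_1,\dots,a_n;b)\otimes (N_1)_{a_1}\otimes\dots\otimes (N_n)_{a_n}.
\]
The left adjoint of $U$ is
\[
\free(N)=\cP\cp_{\und{\cP}}N=\bigoplus_{n\ge0}\free_n(N),
\qquad
\free_n(N)=\cP[N,\dots,N]_{\Sigma_n}.
\]
Here $\free_1(N)=N$, and $\free_0(N)$ is the initial algebra, which we call $I$.
The algebra $\free(N_1\oplus\dots\oplus N_n)$ is $\mathbb{N}^n$-graded.
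Its \emph{multilinear summand}, the part of degree $(1,\dots,1)$, is $\cP[N_1,\dots,N_n]$.

A map $\phi:\cP\to\cQ$ which is the identity on colors is a \emph{categorical extension} if $\cP\cp_{\und{\cP}}\und{\cQ}\to\cQ$ is an isomorphism.
For a general map, one imposes the same condition after pulling back the output colors of $\und{\cQ}$ and $\cQ$ to the colors of $\cP$.
We will use the following result.

\begin{theorem}[{\cite[Theorems 3.4 and 3.8]{DCH}}]
\label{thm: DCH}
The restriction functor $\phi^*$ has a right adjoint $\phi_*$ if and only if $\phi$ is a categorical extension.
In that case, $\phi_*$ is given on underlying modules by the right adjoint $\und{\phi}_*$ of restriction along $\und{\cP}\to\und{\cQ}$.
\end{theorem}

\subsection{Operadic functors}
By the Yoneda lemma, a map of sets
\begin{equation}
\label{eq: natural operation}
\Hom(M_1,R)\times\dots\times\Hom(M_n,R)\to\Hom(M,R)
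\end{equation}
which is natural in the algebra $R$ amounts to a module map $f:M\to\free(M_1\oplus\dots\oplus M_n)$.
Call it \emph{multilinear} if $f$ lands in the multilinear summand.
Multilinear maps are closed under composition.
They form a large operad $\widetilde{\cP}$ whose colors are the modules:
\[
\widetilde{\cP}(M_1,\dots,M_n;M)=\Hom(M,\cP[M_1,\dots,M_n]).
\]

\begin{definition}
A map of operads $\cQ\to\widetilde{\cP}$, given on colors by $b\mapsto M_b$, determines a functor
\[
\algebras{\cP}\to\algebras{\cQ},\qquad R\mapsto\bigl(\Hom(M_b,R)\bigr)_b.
\]
A functor is \emph{operadic} if it is isomorphic to one of these.
\end{definition}

A multilinear map is additive in each variable.
The Frobenius of commutative $\FF_p$-algebras shows that the converse needs a hypothesis.

\begin{definition}
The operad $\cP$ is \emph{Frobenius-free} if, for every module $N$ and every $n$, the norm map $\sum_{\sigma\in\Sigma_n}\sigma:\free_n(N)\to\cP[N,\dots,N]$ is injective.
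\end{definition}

Every operad defined over $\QQ$ is Frobenius-free.

\begin{lemma}
\label{lemma: multilinear}
If $\cP$ is Frobenius-free, then a natural map~\eqref{eq: natural operation} which is additive in each variable is multilinear.
Consequently, a functor $G:\algebras{\cP}\to\algebras{\cQ}$ is operadic as soon as each component $G_b:\algebras{\cP}\to\Ab$ is isomorphic to $\Hom(M_b,-)$ for some module $M_b$.
\end{lemma}
\begin{proof}
Additivity in the first variable is the equation
\[
f(x_1+x_1',x_2,\dots,x_n)=f(x_1,x_2,\dots,x_n)+f(x_1',x_2,\dots,x_n)
\]
between maps $M\to\free(M_1\oplus M_1\oplus M_2\oplus\dots\oplus M_n)$, and similarly for the other variables.
These equations pass to homogeneous components, so we may suppose that $f$ has degree $(d_1,\dots,d_n)$.
If some $d_i=0$, then $f=2f$ and $f$ vanishes.

Otherwise, suppose that some $d_i\ge2$.
Replace each $x_j$ by a sum of $d_j$ new variables and take the multilinear component.
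By additivity the result is zero.
This procedure is the norm map for $\Sigma_{d_1}\times\dots\times\Sigma_{d_n}$.
It is injective, because the norm map for $N=\bigoplus M_j$ factors through it in this degree.
Hence $f=0$ again.

For the last statement, apply this to the operations of $\cQ$.
\end{proof}

\begin{remark}
\label{remark: completion}
Let $\widehat{\cP}\subset\widetilde{\cP}$ be the full suboperad on the finitely generated projective modules, cut down to a set of colors.
Sending $a$ to the module $\cP(a;-)$ makes $\cP$ a full suboperad of $\widehat{\cP}$.
Restriction $\algebras{\widehat{\cP}}\to\algebras{\cP}$ is an equivalence, with inverse $R\mapsto\Hom(-,R)$; compare~\cite{KapranovManin}.
Indeed, every color of $\widehat{\cP}$ is a retract of a finite direct sum of colors of $\cP$.
So the underlying module of a $\widehat{\cP}$-algebra is determined by its restriction, and each operation of $\widehat{\cP}$ is a finite sum of composites of unary operations with operations of $\cP$.
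\end{remark}

\subsection{Linearization}
A \emph{Beck module} $N$ over an algebra $R$ is an abelian group object $R\ltimes N\to R$ in algebras over $R$.
Equivalently, it is a split surjection of algebras with kernel $N$ such that every operation with two inputs in $N$ vanishes.
Any ideal of $R$ is a Beck module over $R$, and Beck modules can be restricted along algebra maps.
A \emph{derivation} is a map $D:R\to N$ such that $(\id,D):R\to R\ltimes N$ is a map of algebras.
There is a universal derivation $d:R\to\Omega_R$, and $\Omega_R$ is spanned by the elements $\mu(dx_0,x_1,\dots,x_r)$ with $\mu$ in $\cP$ and $x_i$ in $R$.

Beck modules over $I$ are simply modules.
We write
\[
\tau N=I\ltimes N=\free(N)/\free_{\ge2}(N).
\]

\begin{definition}
Let $F:\algebras{\cP}\to\Ab$ be left exact.
Its \emph{linearization} is the functor $L=L_F$ from modules to abelian groups given by
\[
L(N)=\ker\bigl(F(\tau N)\to F(I)\bigr).
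\]
\end{definition}

As a functor to algebras over $I$, the functor $\tau$ has a left adjoint.
It sends an augmented algebra to its augmentation ideal, modulo the values of operations with at least two inputs in that ideal.
So $L$ is left exact, and in particular additive.
If $F$ is represented by an algebra $A$, augmented by $0\in F(I)$, then the same adjunction gives $L\cong\Hom(M,-)$ for a module $M$.

Since $L(N)$ is a natural direct summand of $F(\tau N)$, the functor $L$ preserves filtered colimits or surjections whenever $F$ does.
Finally, if $L'$ is a left exact functor on modules, then the linearization of $L'U$ is $L'$.

\begin{construction}
\label{construction: derivative}
Let $N$ be a Beck module over $R$.
The pullback of $R\ltimes N\to R$ along $I\to R$ is $\tau N$, so there is a natural identification
\begin{equation}
\label{eq: kernel}
L(N)=\ker\bigl(F(R\ltimes N)\to F(R)\bigr).
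\end{equation}
For a derivation $D:R\to N$ we may therefore define a homomorphism
\[
D_*=F(\id,D)-F(\id,0):F(R)\to L(N).
\]
\end{construction}

When $F$ is the group of units of a commutative ring, $D_*z$ is the logarithmic derivative $z^{-1}Dz$.

\begin{lemma}
\label{lemma: derivative}
Let $D:R\to N$ be a derivation.
\begin{enumerate}
\item Let $f:R'\to R$ be a map of algebras, $D':R'\to N'$ a derivation, and $g:N'\to N$ a map of Beck modules over $R'$ with $Df=gD'$.
Then $D_*F(f)=L(g)D'_*$.
\item The kernel of $D_*$ is $F(\ker D)$.
\item Let $N$ be any module, regarded as a Beck module over $\tau N$ via $\tau N\to I$.
Then the projection $\pr:\tau N\to N$ is a derivation, and $\pr_*z=z$ for $z\in L(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the map $f\ltimes g$ intertwines $(\id,D')$ with $(\id,D)$, and likewise the zero sections.
For (2), the subalgebra $\ker D$ is the equalizer of $(\id,D)$ and $(\id,0)$.
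For (3), we have $\tau N\ltimes N=\tau(N\oplus N)$.
The two sections are induced by the diagonal and by the first inclusion $N\to N\oplus N$.
Their difference is the second inclusion, and $L$ is additive.
\end{proof}

\section{Main theorems}
\label{sec: main}
We begin with the results which hold over any ring.

\begin{definition}
An operad $\cP$ is \emph{rigid} if for each left exact $F:\algebras{\cP}\to\Ab$ there is an isomorphism $F\cong L_FU$, natural in $F$, which induces the identity on linearizations.
\end{definition}

Thus the value of such a functor on an algebra depends only on the underlying module.
Our criterion for rigidity has two parts.

\begin{definition}
\label{def: criterion}
An \emph{Euler retraction} for $\cP$ is a map of modules $\pi:\Omega_{R\times R}\to R$, natural in the algebra $R$, such that $\pi d(x,0)=x$ for all $x$ in $R$.

A \emph{square-zero decomposition} of an algebra $R$ consists of
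\begin{itemize}
\item finitely many algebra maps $\iota_1,\dots,\iota_r$ from $\tau(UR)$ to an algebra $S$,
\item a subalgebra $B\subset S$ which is the equalizer of two algebra maps out of $S$, and
\item an algebra map $q:B\to R$,
\end{itemize}
such that for each $x$ in $R$ the sum $\iota_1x+\dots+\iota_rx$ lies in $B$ and is sent to $x$ by $q$.
\end{definition}

If $\cP$ has no operations of arity zero, then any natural retraction of $d:R\to\Omega_R$ gives an Euler retraction, by way of the first projection $R\times R\to R$.

\begin{theorem}
\label{thm: criterion}
Suppose that $\cP$ has an Euler retraction and that every $\cP$-algebra has a square-zero decomposition.
Then $\cP$ is rigid.
\end{theorem}

\begin{theorem}
\label{thm: inheritance}
Let $\cP\to\cQ$ be a categorical extension which is the identity on colors.
If $\cP$ is rigid, then so is $\cQ$.
If $\cP$ is Frobenius-free, then so is $\cQ$.
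\end{theorem}

These two theorems are proved in Section~\ref{sec: rigidity}.
Observe that if $G:\algebras{\cP}\to\algebras{\cQ}$ has a left adjoint, then each component $G_b$ is representable: apply the left adjoint to the free algebra on one generator of color $b$.
Its linearization is then of the form $\Hom(M_b,-)$, and Lemma~\ref{lemma: multilinear} gives the following.

\begin{corollary}
\label{cor: EW}
If $\cP$ is rigid and Frobenius-free and $\cQ$ is any operad, then every functor $\algebras{\cP}\to\algebras{\cQ}$ which has a left adjoint is operadic. \qed
\end{corollary}

In characteristic zero we can treat all operads.
Write $R[t]$ for the algebra $\QQ[t]\otimes R$.
If $F$ is a functor on algebras and $h\in F(R[t])$, we write $h(n)$, $h(ct)$, and so on for the images of $h$ under substitutions for $t$.

\begin{theorem}
\label{thm: char zero}
Let $\cP$ be defined over $\QQ$, let $\cQ$ be any operad, and let $G:\algebras{\cP}\to\algebras{\cQ}$ have a left adjoint.
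The following are equivalent.
\begin{enumerate}
\item The functor $G$ is operadic.
\item For every algebra $R$ and every $x\in G_b(R)$, there is $\kappa\in G_b(R[t])$ with $\kappa(n)=nx$ for all $n\in\ZZ$.
\end{enumerate}
If $G$ preserves filtered colimits, these are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item For every algebra $R$, evaluation at $0$ and $1$ is a surjection $G(R[t])\to G(R)\times G(R)$.
\end{enumerate}
\end{theorem}

Say that $\cQ$ \emph{has units} if for each color $b$ there are a color $b'$ and operations $e\in\cQ(\,\,;b')$ and $\mu\in\cQ(b',b;b)$ with $\mu(e,-)=\id_b$.
No associativity is required of $\mu$.

\begin{theorem}
\label{thm: units}
Let $\cP$ be defined over a field $K$ of characteristic zero, with each $\cP(\,\,;a)$ finite-dimensional.
Let $\cQ$ be defined over $\QQ$ and have units.
Then every functor $\algebras{\cP}\to\algebras{\cQ}$ which has a left adjoint is operadic.
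\end{theorem}

These two theorems are proved in Section~\ref{sec: char zero}, and the following consequences in Section~\ref{sec: coextensions}.
A \emph{coextension} of $\cP$ is a monadic functor $\cC\to\algebras{\cP}$ which has a right adjoint.

\begin{theorem}
\label{thm: coextensions}
Suppose that either
\begin{itemize}
\item $\cP$ is rigid and Frobenius-free, or
\item $\cP$ is defined over a field of characteristic zero, has units, and has each $\cP(\,\,;a)$ finite-dimensional.
\end{itemize}
Then every coextension of $\cP$ is equivalent, over $\algebras{\cP}$, to restriction along a categorical extension $\cP\to\cQ$ which is the identity on colors.
\end{theorem}

If $\cP$ is defined over $k$, the operad $\cQ$ need not be.
For instance, the new structure may be a derivation which does not vanish on $k$.

\begin{corollary}
\label{cor: two adjoints}
Let $\cP$ be defined over $\QQ$, or be rigid and Frobenius-free.
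A functor $\algebras{\widehat{\cP}}\simeq\algebras{\cP}\to\algebras{\cQ}$ has both a left and a right adjoint if and only if it is isomorphic to restriction along a categorical extension $\cQ\to\widehat{\cP}$.
\end{corollary}

\begin{corollary}
\label{cor: morita}
Let each of $\cP$ and $\cQ$ be defined over $\QQ$, or be rigid and Frobenius-free.
The categories $\algebras{\cP}$ and $\algebras{\cQ}$ are equivalent if and only if the operads $\widehat{\cP}$ and $\widehat{\cQ}$ are equivalent.
\end{corollary}

For monochrome operads, this says that $\cQ$ is isomorphic to the operad appearing in Definition~\ref{def: operadic, monochrome}, for some finitely generated projective generator $M$.

\begin{remark}
We do not claim that the conditions of Theorem~\ref{thm: criterion} are necessary for rigidity, although neither can be omitted (Examples~\ref{example: multiplicative} and~\ref{example: Lie p}).
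We do not know whether the last part of Theorem~\ref{thm: char zero} holds without the assumption on filtered colimits.
\end{remark}

\section{Examples}
\label{sec: examples}
We first treat the cases in which algebras can be tensored with matrices, then two further rigid operads, and finally counterexamples.

\subsection{Nonsymmetric operads}
Extracting derivatives from $2\times2$ matrices is a standard device in noncommutative function theory~\cite{Taylor}.
Here the same matrices supply both parts of the criterion.

\begin{proposition}
\label{prop: nonsymmetric}
Every nonsymmetric operad is rigid and Frobenius-free.
\end{proposition}
\begin{proof}
If $R$ is a $\cP$-algebra and $E$ is an associative ring with unit, then $R\otimes E$ is a $\cP$-algebra.
A planar operation $\mu$ acts by
\[
\mu(x_1\otimes a_1,\dots,x_n\otimes a_n)=\mu(x_1,\dots,x_n)\otimes a_1\cdots a_n.
\]
Take $S=R\otimes\Mat(\ZZ)$, with matrix units $e_{ij}$.
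The diagonal matrices form a subalgebra $R\times R$.
The commutator with $e_{21}$ is a derivation of $S$, and it sends $(x,y)$ to $(x-y)\otimes e_{21}$.
The induced map $\Omega_{R\times R}\to S$, followed by the $(2,1)$ entry, is an Euler retraction.

Since $e_{12}^2=e_{21}^2=0$, the formulas $\iota_1x=x\otimes e_{12}$ and $\iota_2x=x\otimes e_{21}$ define algebra maps $\tau(UR)\to S$.
Put $s=e_{12}+e_{21}$.
The equalizer of the identity of $S$ and conjugation by $s$ is $B=R\otimes\ZZ[s]$, which contains $\iota_1x+\iota_2x=x\otimes s$.
As $s^2=1$, setting $s=1$ gives an algebra map $q:B\to R$.
This is a square-zero decomposition, so $\cP$ is rigid by Theorem~\ref{thm: criterion}.

Finally, $\cP[N,\dots,N]$ is a direct sum of $n!$ copies of its planar analogue, permuted freely by $\Sigma_n$.
The norm map is therefore injective.
\end{proof}

This covers associative and dendriform algebras over any commutative ring, and linear categories with a fixed set of objects.
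Using degrees as colors, it also covers differential graded algebras and $A_\infty$-algebras with strict morphisms.

\subsection{Operads and cyclic operads}
Fix a commutative ring $k$.
Let $\mathscr{O}$, $\mathscr{O}_{\mathrm{ns}}$, and $\mathscr{C}$ be the colored operads whose algebras are, respectively, monochrome operads, planar operads, and Getzler--Kapranov cyclic operads in $k$-modules.
Let $\mathscr{O}_+$ and $\mathscr{C}_+$ be the variants whose algebras have nothing in arity zero.

\begin{proposition}
\label{prop: operads}
The operads $\mathscr{O}$, $\mathscr{O}_+$, $\mathscr{O}_{\mathrm{ns}}$, $\mathscr{C}$, and $\mathscr{C}_+$ are rigid.
The operads $\mathscr{O}_+$, $\mathscr{O}_{\mathrm{ns}}$, and $\mathscr{C}_+$ are Frobenius-free.
\end{proposition}
\begin{proof}
Let $V$ be the free abelian group on $v_1$ and $v_2$.
For an operad $R$, let $S$ be the aritywise tensor product $R\otimes\End_V$, a matrix operad in the sense of~\cite{KapranovManin}.
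Let $e_{ij}(n)\in\End_V(n)$ send $v_j^{\otimes n}$ to $v_i$, and the other basis tensors to zero.
For $x,y\in R(n)$, the formula
\[
(x,y)\mapsto x\otimes e_{11}(n)+y\otimes e_{22}(n)
\]
makes $R\times R$ a suboperad of $S$.
With $u=e_{21}(1)$, the map $f\mapsto u\circ f-\sum_i f\circ_i u$ is a derivation of $\End_V$, and hence of $S$.
It sends $(x,0)$ to $x\otimes e_{21}(n)$.
Taking the coefficient of $e_{21}(n)$ in the standard basis is $\Sigma_n$-equivariant, and gives an Euler retraction.

Since $e_{12}(n)\circ_i e_{12}(m)=0$, the formula $\iota_1x=x\otimes e_{12}(n)$ defines an operad map $\tau(UR)\to S$.
So does $\iota_2x=x\otimes e_{21}(n)$.
Let $\sigma$ exchange $v_1$ and $v_2$.
It permutes the standard basis of $\End_V$, so its fixed suboperad in $S$ is $B=R\otimes\End_V^\sigma$.
Restricting operations to $V^\sigma=\ZZ(v_1+v_2)$ gives $q:B\to R$, and $q(\iota_1x+\iota_2x)=x$.
Thus $\mathscr{O}$ is rigid.
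The same formulas apply to $\mathscr{O}_+$ and $\mathscr{O}_{\mathrm{ns}}$.

For $\cP=\mathscr{O}_+$ or $\mathscr{O}_{\mathrm{ns}}$, the module $\cP[N,\dots,N]$ is a direct sum indexed by rooted trees with numbered vertices.
These trees are either planar, or have labelled leaves and no vertices of arity zero.
In both cases they have no automorphisms, so $\Sigma_n$ permutes the summands freely and the norm map is injective.

The map $\mathscr{O}\to\mathscr{C}$ is a categorical extension~\cite[\S4]{DCH}.
So is $\mathscr{O}_+\to\mathscr{C}_+$, because $\und{\mathscr{C}}$ has no morphisms between different colors.
Theorem~\ref{thm: inheritance} gives the remaining claims.
\end{proof}

The right adjoint to the forgetful functor from cyclic operads to operads was the motivating example of~\cite{DCH}.
By Theorem~\ref{thm: coextensions}, their explanation of it applies to every coextension of operads in positive arity, and to every coextension of operads when $\QQ\subset k$.

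\subsection{Other operads}
Theorem~\ref{thm: coextensions} applies to every variety of unital algebras over a field of characteristic zero.
This includes unital Jordan, alternative, and Poisson algebras, and unital associative algebras satisfying given polynomial identities.
Here are two examples with neither units nor matrices.

\begin{example}
\label{example: pre-Lie}
The pre-Lie operad over any commutative ring is rigid.
We use the convention that $(xy)z-x(yz)$ is symmetric in $y$ and $z$.
An algebra $R$ is a Beck module over itself with its given right action and zero left action.
The identity of $R$ is a derivation into this Beck module, which gives a natural retraction of $d$.

Free pre-Lie algebras are spanned by rooted trees with decorated vertices, multiplied by grafting~\cite{ChapotonLivernet}.
In $\free(R\oplus R)$, color each vertex according to its summand.
The trees containing an edge with both ends of the same color span an ideal.
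Let $S$ be the quotient, and let $\iota_1,\iota_2$ be given by the two summands.
A rooted tree has exactly two surviving colorings, distinguished by the color of the root.
Hence $x\mapsto\iota_1x+\iota_2x$ identifies $\free(R)$ with the subalgebra $B\subset S$ fixed by exchanging the colors.
Take $q$ to be the counit $\free(R)\to R$.
\end{example}

\begin{example}
\label{example: Lie}
The Lie operad over a field of characteristic zero is rigid.
(Representable functors on Lie algebras are also studied in~\cite{BergmanHausknecht}.)
The universal derivation is the inclusion of $R$ into the augmentation ideal of its enveloping algebra $\mathcal{U}(R)$.
The symmetrization isomorphism provides a natural retraction.

Let $S$ be the Lie algebra of $2\times2$ matrices over the tensor algebra on $R$, with $\iota_1x=x\otimes e_{12}$ and $\iota_2x=x\otimes e_{21}$.
The elements $x\otimes(e_{12}+e_{21})$ generate a free Lie algebra $B\cong\free(R)$, which maps to $R$.
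By the Poincar\'e--Birkhoff--Witt theorem, $B$ is the kernel of the derivation $S\to\mathcal{U}(S)/\mathcal{U}(S)B$.
It is therefore an equalizer.
\end{example}

\subsection{Counterexamples}
Each of the following shows that one of our hypotheses is needed.

\begin{example}
The functor $W_2$ of Witt vectors of length two, on unital commutative rings, has a left adjoint and preserves filtered colimits and surjections.
It is not operadic, since $W_2(\FF_p)=\ZZ/p^2$ while $\Hom(M,\FF_p)$ is killed by $p$.
So Theorems~\ref{thm: char zero} and~\ref{thm: units} fail over $\ZZ$.
\end{example}

\begin{example}
\label{example: multiplicative}
On nonunital commutative $\QQ$-algebras, consider the representable functor to $\QQ$-vector spaces
\[
F(R)=\Hom_{\Ab}\bigl(\QQ,(1+R)^\times\bigr).
\]
Its linearization is the identity, but $F(t\QQ[t])=0$.
Hence $F$ is not operadic, and Theorem~\ref{thm: units} needs units.

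The symmetrized product of a Zinbiel algebra is commutative and associative, and on the free algebra with one generator it gives $t\QQ[t]$.
So the same formula shows that the Zinbiel operad over $\QQ$ is not rigid.
This operad has an Euler retraction, constructed as in Example~\ref{example: pre-Lie}, and its symmetric group representations are free.
\end{example}

\begin{example}
\label{example: Lie p}
Let $p$ be odd.
Lie algebras over $\FF_p$ have square-zero decompositions, as in Example~\ref{example: Lie}.
Jacobson's Lie polynomial $c(x,y)=(x+y)^p-x^p-y^p$ defines a natural abelian group law
\[
(x,u)+(y,v)=(x+y,\ u+v+c(x,y))
\]
on $R\times R$.
The first projection splits after linearization.
If the operad were rigid, it would have a natural additive section, so $c$ would be the coboundary of a Lie polynomial in one variable.
Such polynomials are linear and $c\ne0$, so the operad is not rigid.
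\end{example}

\begin{example}
The operad $\mathscr{O}$ over $\FF_p$ is rigid but not Frobenius-free.
The natural map $R(p)^{\Sigma_p}\times R(0)\to R(0)$ given by $(\mu,x)\mapsto\mu(x,\dots,x)$ is additive in each variable without being multilinear.
\end{example}

\section{Proof of the rigidity criterion}
\label{sec: rigidity}
We prove Theorem~\ref{thm: criterion} by constructing a logarithm.
The Euler retraction defines it and shows that it is injective, and square-zero decompositions show that it is surjective.
Fix an Euler retraction $\pi$ and a left exact functor $F:\algebras{\cP}\to\Ab$ with linearization $L$.

\begin{construction}
For $z\in F(R)$, regard $(z,0)$ as an element of $F(R\times R)$, and put
\[
\log z=L(\pi)\,d_*(z,0)\in L(R).
\]
This is additive in $z$ and natural in $F$.
It is natural in $R$ by Lemma~\ref{lemma: derivative}(1).
\end{construction}

\begin{lemma}
\label{lemma: log on kernels}
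For a Beck module $N$ over $R$, the restriction of $\log$ to $L(N)\subset F(R\ltimes N)$ is the map $L(N)\to L(R\ltimes N)$ induced by the inclusion of $N$.
\end{lemma}
\begin{proof}
By naturality along $\tau N\to R\ltimes N$, we may assume that $R=I$.
Let $j:\tau N\to\tau N\times\tau N$ be the algebra map whose components are the identity and the composite $\tau N\to I\to\tau N$.
For $z\in L(N)$ we have $F(j)z=(z,0)$.
Therefore $\log z=L(\rho_N)\,d_*z$, where $\rho_N$ is the composite
\[
\Omega_{\tau N}\xrightarrow{\ \Omega_j\ }\Omega_{\tau N\times\tau N}\xrightarrow{\ \pi\ }\tau N.
\]
This is a map of modules, natural in $N$.
We claim that it is the map $\Omega_{\tau N}\to N$ classifying $\pr$, followed by the inclusion of $N$.
The lemma then follows from parts (1) and (3) of Lemma~\ref{lemma: derivative}.

Elements of $I$ are killed by $d$ and can be absorbed into operations.
So $\Omega_{\tau N}$ is spanned by elements $\omega=\mu(dx_0,x_1,\dots,x_r)$ with all $x_i$ in $N$.
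If $r=0$, then $\omega=dx$ for $x=\mu(x_0)$, and $\rho_N(\omega)=\pi d(x,0)=x$ as required.

If $r\ge1$, we must show that $\rho_N(\omega)=0$.
Let $N'=N_0\oplus\dots\oplus N_r$ be a sum of copies of $N$, and define $\omega'\in\Omega_{\tau N'}$ by placing $x_i$ in $N_i$.
The projection $N'\to N'/N_i$ kills $\omega'$, so by naturality $\rho_{N'}(\omega')$ lies in $N_i$.
This holds for both $i=0$ and $i=1$, so $\rho_{N'}(\omega')=0$.
Now apply the fold map $N'\to N$.
\end{proof}

\begin{lemma}
\label{lemma: log injective}
For every derivation $D:R\to N$ we have $D_*=L(D)\circ\log$.
Moreover, $\log$ is injective.
\end{lemma}
\begin{proof}
Apply $\log$ to the equation $D_*z=F(\id,D)z-F(\id,0)z$ in $F(R\ltimes N)$.
By Lemma~\ref{lemma: log on kernels}, the left side becomes $(0,D_*z)\in L(R)\oplus L(N)$.
By naturality, the right side becomes $(0,L(D)\log z)$.
This proves the formula.

Suppose that $\log z=0$.
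Naturality along the two projections gives $\log(z,0)=0$ in $L(R\times R)$.
Then $d_*(z,0)=0$ by the formula, so $(z,0)$ lies in $F(C)$, where $C\subset R\times R$ is the kernel of $d$.
The second projection $C\to R$ is injective, because $(x,0)\in C$ implies $x=\pi d(x,0)=0$.
Hence $F(C)\to F(R)$ is injective.
It sends $(z,0)$ to $0$, so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: criterion}]
By the two lemmas, it remains to show that $\log:F(R)\to L(R)$ is surjective.
Choose a square-zero decomposition of $R$, with $B$ the equalizer of $f,g:S\to S'$.
Let $\iota:R\to B$ be the module map $\sum\iota_i$.
Given $v\in L(R)\subset F(\tau UR)$, put
\[
y=\sum_i F(\iota_i)v\in F(S).
\]
By Lemma~\ref{lemma: log on kernels}, $\log y$ is the image of $L(\iota)v$ in $L(S)$.
Since $f$ and $g$ agree on $B$, the elements $F(f)y$ and $F(g)y$ have the same logarithm.
They are therefore equal, so $y$ lies in $F(B)$.
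As $L(B)\to L(S)$ is injective, the logarithm of $y$ in $L(B)$ is $L(\iota)v$.
Thus $\log F(q)y=L(q\iota)v=v$.
\end{proof}

To pass to a categorical extension, we resolve its algebras by cofree ones.

\begin{proof}[Proof of Theorem~\ref{thm: inheritance}]
Let $\phi:\cP\to\cQ$ be the extension.
The isomorphism $\cP\cp_{\und{\cP}}\und{\cQ}\cong\cQ$ gives equivariant isomorphisms $\cP[N,\dots,N]\cong\cQ[N,\dots,N]$ for $\und{\cQ}$-modules $N$.
This proves the second statement.

Now suppose that $\cP$ is rigid.
Then a natural transformation between left exact functors $\algebras{\cP}\to\Ab$ is determined by its linearization.
Let $F:\algebras{\cQ}\to\Ab$ be left exact, with linearization $L$.
The functors $\phi^*$ and $\phi_*$ preserve limits, so they preserve Beck modules.
By Theorem~\ref{thm: DCH} and~\eqref{eq: kernel}, the linearization of $F\phi_*$ is $L\und{\phi}_*$.
Rigidity therefore gives isomorphisms
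\[
\ell_A:F(\phi_*A)\to L(\phi_*A),
\]
natural in $F$ and in the $\cP$-algebra $A$.
When $A=A'\ltimes N$, the map $\ell_A$ is the identity on the subgroup $L(\und{\phi}_*N)$.

Let $W=\phi^*\phi_*$, and let $\eta$ be the unit of $\phi^*\dashv\phi_*$.
We claim that
\begin{equation}
\label{eq: compatibility}
\ell_{WA}\circ F(\eta_{\phi_*A})=L(\eta_{\phi_*A})\circ\ell_A.
\end{equation}
Both sides are natural transformations between left exact functors of $A$, so it suffices to compare their linearizations.
For $A=\tau N$ we have $WA=WI\ltimes N'$, where $N'$ is the restriction of $\und{\phi}_*N$ to $\und{\cP}$.
On $L(\und{\phi}_*N)$, both sides are the map to $L(\und{\phi}_*N')$ induced by $\eta$.
This proves the claim.

For a $\cQ$-algebra $R$, consider the diagram
\[
R\xrightarrow{\ \eta_R\ }\phi_*\phi^*R\rightrightarrows\phi_*W\phi^*R,
\]
whose parallel maps are $\phi_*\phi^*\eta_R$ and $\eta_{\phi_*\phi^*R}$.
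It becomes a split equalizer under $\phi^*$, so it is an equalizer.
The isomorphisms $\ell$ commute with the first parallel map by naturality, and with the second by~\eqref{eq: compatibility}.
They therefore restrict to an isomorphism $F(R)\cong L(R)$.
This is natural in $R$ and $F$, and it is the identity on linearizations because $\ell$ is.
\end{proof}

\section{Characteristic zero}
\label{sec: char zero}
In this section $\cP$ is defined over $\QQ$.
We first show that condition (2) of Theorem~\ref{thm: char zero} puts a grading on the representing algebra, and that the grading forces this algebra to be free.
As in the necessity proof of~\cite{DCH}, the relevant information lies in the multilinear summand of a coproduct.

\begin{lemma}
\label{lemma: graded cogroups}
Let $F:\algebras{\cP}\to\Ab$ be represented by $A$, with universal element $x\in F(A)$.
Suppose there is $\kappa\in F(A[t])$ with $\kappa(n)=nx$ for all $n\in\ZZ$.
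Then $F\cong\Hom(M,-)$ for some module $M$.
\end{lemma}
\begin{proof}
Let $[n]:A\to A$ be the algebra map corresponding to $nx$.
The element $\kappa$ is an algebra map $A\to A[t]$, say $a\mapsto\sum_j p_j(a)t^j$, and $[n]=\sum_j n^jp_j$.
The identities $[1]=\id$ and $[m][n]=[mn]$ hold for all integers, so the $p_j$ are orthogonal idempotents with sum the identity.
Thus $A=\bigoplus_{j\ge0}A_j$ is a graded algebra, and $[n]$ acts on $A_j$ by $n^j$.
The projection $[0]$ onto $A_0$ factors through an augmentation $A\to I$, so $A_0=I$.

Put $M=A_1$.
We show that the graded map $f:\free(M)\to A$ is an isomorphism.
It is one in degrees $0$ and $1$, so $A/A_{\ge2}\cong\tau M$.
The $n$-fold coproduct $A^{\amalg n}$ has a presentation which is homogeneous in each copy of $A$, so it is $\mathbb{N}^n$-graded.
The kernel of $A^{\amalg n}\to(\tau M)^{\amalg n}$ is generated by the copies of $A_{\ge2}$, and the same holds with $\free(M)$ in place of $A$.
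Hence
\[
f^{\amalg n}:\free(M^{\oplus n})\to A^{\amalg n}
\]
is an isomorphism in all degrees $(d_1,\dots,d_n)$ with every $d_i\le1$.

Let $\Delta_n:A\to A^{\amalg n}$ be the sum, in $F(A^{\amalg n})$, of the $n$ coprojections.
It intertwines $[2]$ with $[2]^{\amalg n}$, so it preserves total degree.
For integers $t_i$ we have
\begin{equation}
\label{eq: sum}
([t_1],\dots,[t_n])\circ\Delta_n=[t_1+\dots+t_n].
\end{equation}
In degree one this says that $\Delta_n$ restricts to the diagonal $M\to M^{\oplus n}$.

For $n\ge1$, let $g:A_n\to\free_n(M)$ be the multilinear component of $\Delta_n$, followed by the projection $\cP[M,\dots,M]\to\free_n(M)$.
Comparing coefficients of $t_1\cdots t_n$ in~\eqref{eq: sum} gives $fg=n!$ on $A_n$.
The algebra map $\Delta_nf$ is induced by the diagonal of $M$, so its multilinear component is the norm map.
This gives $gf=n!$ on $\free_n(M)$.

So $f$ is an isomorphism, and $F(R)=\Hom(M,R)$.
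The group law is pointwise addition because $\Delta_2$ restricts to the diagonal of $M$.
\end{proof}

Next we straighten an arbitrary path into a one-parameter subgroup with the same endpoints.

\begin{lemma}
\label{lemma: straightening}
Let $F:\algebras{\cP}\to\Ab$ be left exact and preserve filtered colimits.
If $h\in F(R[t])$ satisfies $h(0)=0$, then there is $\kappa\in F(R[t])$ with $\kappa(n)=n\,h(1)$ for all $n\in\ZZ$.
\end{lemma}
\begin{proof}
Let $\Gamma_R\subset F(R[t])$ be the kernel of evaluation at $0$.
The derivation $\theta=t\partial_t:R[t]\to tR[t]$ has kernel $R$, and $L$ preserves direct sums.
By Lemma~\ref{lemma: derivative}(2), we obtain an injective homomorphism
\[
\theta_*:\Gamma_R\to L(tR[t])=\bigoplus_{j\ge1}L(R)\,t^j.
\]
Write $\theta_*h=\sum_{j=1}^r v_jt^j$.
For $c\in\QQ$, Lemma~\ref{lemma: derivative}(1) gives $\theta_*(h(ct))=\sum_j c^jv_jt^j$.

The vectors $(c,c^2,\dots,c^r)$ generate $\QQ^r$ as an abelian group.
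Indeed, they span it over $\QQ$, so the subgroup they generate contains a nonzero multiple of each standard basis vector.
This subgroup is stable under coordinatewise multiplication by $(c,\dots,c^r)$, and the $j$th powers generate $\QQ$ additively.
It follows that suitable integer combinations $h_j$ of the elements $h(ct)$ satisfy $\theta_*h_j=v_jt^j$.
By injectivity, $h=h_1+\dots+h_r$.

Let $\zeta$ be a primitive $j$th root of unity and put $R'=\QQ(\zeta)\otimes R$.
The two algebra maps $R[t]\to R'[t]$ given by $t\mapsto t$ and $t\mapsto\zeta t$ have equalizer $R[t^j]$.
They commute with $\theta$ and agree on $Rt^j$.
Since $\theta_*$ is injective on $\Gamma_{R'}$, they take the same value on $h_j$.
So $h_j$ lies in $F(R[t^j])$, that is, $h_j=k_j(t^j)$ for some $k_j\in\Gamma_R$.
The chain rule and Lemma~\ref{lemma: derivative}(1) give $v_jt^j=j\,(\theta_*k_j)(t^j)$, whence $\theta_*k_j=v_jt/j$.

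Put $\kappa=\sum_j k_j$ and $v=\sum_j v_j/j$.
Then $\kappa(0)=0$, $\kappa(1)=h(1)$, and $\theta_*\kappa=vt$.
The last equation says that $(\partial_t)_*\kappa$ is the constant $v$.
Therefore $(\partial_t)_*$ kills $\kappa(t+1)-\kappa(t)$, and this difference lies in $F(R)$.
Evaluating at $0$ shows that it equals $h(1)$.
The formula for $\kappa(n)$ follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: char zero}]
If $G_b=\Hom(M_b,-)$, then $\kappa=tx$ verifies (2).
Conversely, (2) implies (1) by Lemmas~\ref{lemma: graded cogroups} and~\ref{lemma: multilinear}.
To see that (2) implies (3), let $x_0,x_1\in G_b(R)$ and choose $\kappa$ for $x_1-x_0$.
Then $x_0+\kappa$ has endpoints $x_0$ and $x_1$.
Finally, (3) provides a path from $0$ to any given $x$, so it implies (2) by Lemma~\ref{lemma: straightening} when $G$ preserves filtered colimits.
\end{proof}

In the presence of units, it is enough to find a one-parameter subgroup through the unit.
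We use the following part of the structure theory of group schemes~\cite[IV, \S2.4 and \S3.1]{DemazureGabriel}.
A commutative affine group scheme over a field $K$ of characteristic zero which has no nontrivial character over $\overline{K}$ is isomorphic to $C\mapsto\Hom_K(V,C)$ for some vector space $V$.

\begin{proof}[Proof of Theorem~\ref{thm: units}]
Let $G$ be the functor, and let $A_b$ represent $G_b$.
For a commutative $K$-algebra $C$, the tensor product $C\otimes_KI$ is a $\cP$-algebra.
Put $H_b(C)=G_b(C\otimes_KI)$.
Since $I$ is finite-dimensional in each color, colorwise linear maps $A_b\to C\otimes_KI$ are the same as linear maps $\bigoplus_a(A_b)_a\otimes_KI_a^*\to C$.
Being an algebra map is a system of polynomial equations on these.
So $H_b$ is a commutative affine group scheme over $K$, with values in $\QQ$-vector spaces.

Choose $b'$, $e$, and $\mu$ as in the definition of units.
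They give a point $e\in H_{b'}(K)$ and a biadditive morphism $\mu:H_{b'}\times H_b\to H_b$.
Let $\chi$ be a character of $H_b$ over $\overline{K}$.
The regular function $\chi(\mu(y,z))$ is a finite sum $\sum_i f_i(y)g_i(z)$.
Setting $y=ne$ shows that every power $\chi^n$ lies in the span of the $g_i$.
Distinct characters are linearly independent, so $\chi$ has finite order.
Multiplication by a nonzero integer is an automorphism of $H_b$, so $\chi$ is trivial.

This applies to every color, so $H_{b'}(C)\cong\Hom_K(V,C)$ for some $V$.
In this description let $\gamma=te\in H_{b'}(K[t])=G_{b'}(I[t])$, which satisfies $\gamma(n)=ne$.
Given $x\in G_b(R)$, map $\gamma$ and $x$ into $G(R[t])$ and put $\kappa=\mu(\gamma,x)$.
Then $\kappa(n)=\mu(ne,x)=nx$, and Theorem~\ref{thm: char zero} applies.
\end{proof}

\section{Coextensions and equivalences}
\label{sec: coextensions}
It remains to recover operads from categories of algebras.

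\begin{proof}[Proof of Theorem~\ref{thm: coextensions}]
Let $V:\cC\to\algebras{\cP}$ be a coextension, with left adjoint $V_!$ and right adjoint $V_*$.
The endofunctor $W=VV_*$ has left adjoint $VV_!$.
By Corollary~\ref{cor: EW} or Theorem~\ref{thm: units}, there are modules $M_a$ with $W_a\cong\Hom(M_a,-)$.

For a family $Z=(Z_a)$ of abelian groups indexed by the colors, put $M\otimes Z=\bigoplus_aM_a\otimes Z_a$.
Algebra maps $VV_!(\cP\cp Z)\to R$ correspond to maps of families $Z\to W(R)$, and so to module maps $M\otimes Z\to R$.
Hence, naturally in $Z$,
\begin{equation}
\label{eq: free objects}
VV_!(\cP\cp Z)\cong\free(M\otimes Z).
\end{equation}
The monad $VV_!$ preserves colimits, so $V$ creates them.
The forgetful functor from $\cC$ to families of abelian groups is therefore a conservative right adjoint which preserves reflexive coequalizers.
By Beck's theorem it is monadic, and its monad is~\eqref{eq: free objects}.

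Let $\cQ(a_1,\dots,a_n;b)$ be the group of maps $X_{a_1}\times\dots\times X_{a_n}\to X_b$ which are natural in $X\in\cC$ and additive in each variable.
These groups form an operad, equipped with a map $\phi:\cP\to\cQ$.
By the Yoneda lemma and~\eqref{eq: free objects}, natural maps of sets are elements of $\free(M_{a_1}\oplus\dots\oplus M_{a_n})_b$.
Since~\eqref{eq: free objects} is natural in $Z$, additivity is expressed by the equations in the proof of Lemma~\ref{lemma: multilinear}.
Under either hypothesis $\cP$ is Frobenius-free, so that lemma gives
\[
\cQ(a_1,\dots,a_n;b)=\cP[M_{a_1},\dots,M_{a_n}]_b.
\]

The action of $\cQ$ on the objects of $\cC$ determines a map of monads $\cQ\cp Z\to\free(M\otimes Z)$.
It sends $\nu\otimes z_1\otimes\dots\otimes z_n$ to the image of $\nu$ under the map $\free(\bigoplus M_{a_i})\to\free(M\otimes Z)$ defined by the $z_i$.
In degree $n$ it is therefore obtained by taking $\Sigma_n$-coinvariants of the canonical map
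\[
\bigoplus_{a_1,\dots,a_n}\cP[M_{a_1},\dots,M_{a_n}]\otimes Z_{a_1}\otimes\dots\otimes Z_{a_n}\to\cP[M\otimes Z,\dots,M\otimes Z].
\]
This is an isomorphism, since $\cP[-,\dots,-]$ preserves colimits in each variable.
Thus $\cC\simeq\algebras{\cQ}$, with $V$ corresponding to $\phi^*$.
By Theorem~\ref{thm: DCH}, the map $\phi$ is a categorical extension.
\end{proof}

\begin{lemma}
\label{lemma: projective}
Let $\cP$ be defined over $\QQ$, or be rigid.
A representable functor $F:\algebras{\cP}\to\Ab$ preserves filtered colimits and regular epimorphisms if and only if $F\cong\Hom(M,-)$ for a finitely generated projective module $M$.
\end{lemma}
\begin{proof}
Regular epimorphisms of algebras are the surjections, and $U$ preserves these as well as filtered colimits.
This gives one direction.
In the other, $F\cong\Hom(M,-)$ either by Lemmas~\ref{lemma: straightening} and~\ref{lemma: graded cogroups}, or by rigidity.
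The linearization of $F$ is the functor $\Hom(M,-)$ on modules, and it also preserves filtered colimits and surjections.
So $M$ is finitely generated and projective.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor: two adjoints} and~\ref{cor: morita}]
If $G:\algebras{\cP}\to\algebras{\cQ}$ has both adjoints, then Lemma~\ref{lemma: projective} applies to each $G_b$.
By Lemma~\ref{lemma: multilinear} and Remark~\ref{remark: completion}, the functor $G$ is restriction along a map $\cQ\to\widehat{\cP}$.
The first corollary now follows from Theorem~\ref{thm: DCH}.

The same two lemmas show that $\widehat{\cP}$ is equivalent to the following operad.
Its colors are the representable functors $\algebras{\cP}\to\Ab$ which preserve filtered colimits and regular epimorphisms, and its operations are the natural maps which are additive in each variable.
This operad depends only on the category $\algebras{\cP}$.
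So an equivalence $\algebras{\cP}\simeq\algebras{\cQ}$ induces an equivalence $\widehat{\cQ}\simeq\widehat{\cP}$.
The converse follows from Remark~\ref{remark: completion}.
\end{proof}

\end{document}
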